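# Detecting breaks in extreme-value dependence under arbitrarily many unknown marginal breaks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long environmental records contain undocumented breaks in their marginal distributions, which can be mistaken for changes in dependence. We determine when the two can be told apart. Suppose that the margins jump arbitrarily at unknown times that are at least $L$ apart. For fixed $L$, a change of copula is detectable exactly when it alters the law of the ranks of $L$ observations, and it is then detectable at the parametric rate. If $L\to\infty$, however slowly, a simple CUSUM test is asymptotically equivalent to the test computed from data with constant margins. No break is estimated, because the bias due to the breaks cancels exactly. If the spacing holds only for each margin separately, the critical spacing becomes $n^{1/4}$, up to a logarithmic factor.

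## 1 Introduction

Flood risk depends on how extreme peak flows and volumes occur together, at one gauge or at several. The records used to study this span many decades, during which dams are built, gauges are moved and rating curves are revised. Such events change the marginal distributions, and their dates are often lost. One would nevertheless like to know whether the dependence has changed.

More precisely, let $X_1,\dots,X_n$ be independent $d$-dimensional observations with continuous margins, and let $C^{(i)}$ be the copula of $X_i$. For block maxima, these are usually taken to be extreme-value copulas. The hypothesis of interest is
$$\mathcal H_{0,c}:\quad C^{(1)}=\dots=C^{(n)},\tag{1.1}$$
with the whole sequence of margins as a nuisance parameter.

The rank tests of Bücher et al. (2014), Kojadinovic et al. (2016) and Dehling et al. (2017) address (1.1) when the margins are constant. Bücher, Kinsvater and Kojadinovic (2017), henceforth BKK, construct a test from the Pickands dependence function and allow finitely many marginal breaks at known times. Rohmer (2016) does the same for general copulas. In their Remark 4.5, BKK conjecture that one break time may be replaced by an estimator. Nasri et al. (2022) and Huang and Song (2026) filter the margins through parametric dynamic models, while Dette et al. (2019) treat linear correlation under nonstationary means and variances. We know of no test of (1.1) that allows frequent, unknown and unrestricted marginal breaks.

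This work gives three results for breaks that are at least $L$ apart.

1. **Fixed spacing.** The number of breaks may be proportional to $n$. A change of copula can be detected if and only if it changes the law of the ranks of $L$ observations. The rate is then $n^{-1/2}$, and knowing the break times improves neither the criterion nor the rate (Theorem 3.3).
2. **Diverging spacing.** If $L\to\infty$, the null limit and the local power of the test of BKK are recovered in full. The same holds for the other standard rank statistics, and an additional marginal drift is allowed (Theorem 4.3). The condition $L\to\infty$ is necessary.
3. **Separate spacing.** If each margin has its own breaks, no test has power against regular $n^{-1/2}$-changes when $L=o(n^{1/4})$. Full power is recovered when $L\gg n^{1/4}\sqrt{\log n}$ (Theorem 5.1).

The closest earlier idea comes from variance estimation under a piecewise constant mean. There, the bias of the mean squared difference at lag $g$ is linear in $g$ and can be extrapolated away (Müller and Stadtmüller, 1999; Hao et al., 2023). We show that exact cancellation is available for symmetric statistics of every order, under arbitrary changes of distribution, and at the smallest possible spacing. As a by-product, unknown segment boundaries are no obstacle to consistent testing in any dominated model (Corollary 3.2).

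Section 2 fixes the notation, and Sections 3–5 treat the three settings in turn. The proofs are collected in the appendices. Serial independence is assumed throughout, and no simulations are reported.

## 2 Notation and mathematical preliminaries

Let $F^{(i)}=(F^{(i)}_1,\dots,F^{(i)}_d)$ be the margins of $X_i$. The unobservable vector $U_i$ with components $U_{ij}=F^{(i)}_j(X_{ij})$ has law $C^{(i)}$. We identify copulas with their laws.

A sequence of margins belongs to $\mathcal M_n(L)$ if $\{1,\dots,n\}$ can be split into intervals of at least $L$ elements, on each of which $F^{(i)}$ is constant. Neither the intervals nor the margins are known. A *change from $C$ to $C'$ at $k^\star$* means that $C^{(i)}=C$ for $i\le k^\star$ and $C^{(i)}=C'$ afterwards.

The *pattern* of $L$ points without ties is the unordered set of their vectors of componentwise ranks. We write $\Pi_L(C)$ for the probability vector of the pattern of $L$ independent draws from $C$.

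A bivariate extreme-value copula satisfies $C(y^{1-t},y^t)=y^{A(t)}$, where $A$ is its Pickands dependence function. For $m$ points with ranks $(R_{i1},R_{i2})$, the estimator used by BKK is
$$\hat A_m=\frac{\hat S_m}{1-\hat S_m},\qquad \hat S_m(t)=\frac1m\sum_{i=1}^m\max\Big\{\Big(\frac{R_{i1}}{m+1}\Big)^{1/(1-t)},\Big(\frac{R_{i2}}{m+1}\Big)^{1/t}\Big\}.$$
Let $\hat A_{k:l}$ be this estimator computed from $U_k,\dots,U_l$. Suppose that the $U_i$ are i.i.d. and that $A$ is continuously differentiable on $(0,1)$. BKK show, in the proof of their Theorem A.1, that uniformly in $1\le k\le l\le n$ and $t\in[0,1]$,
$$(l-k+1)\{\hat A_{k:l}(t)-A(t)\}=\sum_{i=k}^l\psi(U_i)(t)+o_{\mathbb P}(\sqrt n).\tag{2.1}$$
Here $\psi$ is bounded and centered. With $z=(y^{1-t},y^t)$ and $\dot C_j$ the partial derivatives of $C$, it is given by
$$\psi(u)(t)=-\{1+A(t)\}^2\int_0^1\Big[\mathbf 1(u\le z)-C(z)-\sum_{j=1}^2\dot C_j(z)\{\mathbf 1(u_j\le z_j)-z_j\}\Big]dy .$$

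Total variation distance is denoted by $\mathrm{TV}$. The symbol $\lesssim$ hides constants that depend neither on $n$ nor on the margins.

## 3 Test statistics under marginal breaks with fixed spacing

We begin with an identity that holds on any sample space. Let $h$ be a bounded symmetric function of $m\ge2$ arguments. For $m\le i\le n-m+1$, the intervals of length $m$ containing $i$ are
$$I_r=\{i-m+r,\dots,i+r-1\},\qquad r=1,\dots,m.$$
Put $J_r=(I_r\cup I_{r+1})\setminus\{i\}$ and
$$\Lambda_ih=\sum_{r=1}^m h(X_{I_r})-\sum_{r=1}^{m-1}h(X_{J_r}).\tag{3.1}$$

**Theorem 3.1.** *Let $X_1,\dots,X_n$ be independent. If $X_i$ is one of $m$ consecutive observations with a common law $P$, then, whatever the laws of the other observations,*
$$\mathbb E\Lambda_ih=\int h\,dP^{\otimes m}.$$

In expectation, therefore, (3.1) supplies $m$ independent replicates of $X_i$ without any knowledge of where they are.

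**Corollary 3.2.** *Let $\mathcal P_0$ and $\mathcal P_1$ be sets of laws dominated by a $\sigma$-finite measure. Consider independent observations whose law is constant on unknown segments of length at least $L\ge2$. Uniformly consistent tests of "all laws lie in $\mathcal P_0$" against "all laws lie in $\mathcal P_1$" exist if and only if they exist when the segments are known and have length exactly $L$.*

We return to copulas. Let $e(x_1,\dots,x_L)$ be the unit vector indicating the pattern of $x_1,\dots,x_L$. Put $Z_i=\Lambda_ie$ for $L\le i\le n-L+1$, let $\bar Z$ be their mean, and define, in Euclidean norm,
$$T_n=\max_k\Big\|\sum_{i=L}^k(Z_i-\bar Z)\Big\|.$$

**Theorem 3.3.** *Let $L\ge2$, $n\ge2L$ and $\alpha\in(0,1)$.*

*(a) For all margins in $\mathcal M_n(L)$, the test rejecting $\mathcal H_{0,c}$ when $T_n>12(L^3n/\alpha)^{1/2}$ has level $\alpha$. Its power against a change from $C$ to $C'$ at $k^\star$ is at least $1-\alpha$ if*
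$$\frac{k^\star(n-k^\star)}{n^{3/2}}\,\|\Pi_L(C)-\Pi_L(C')\|>112\,(L^3/\alpha)^{1/2}.$$

*(b) Let $k^\star\ge L$ and $n-k^\star=KL$ for an integer $K$. Write $\mathbb E_0$ for expectation under the constant copula $C$, and $\mathbb E_1$ for expectation under a change from $C$ to $C'$ at $k^\star$. Every test $\varphi$, rank-based or not, satisfies*
$$\inf_{\mathcal M_n(L)}(\mathbb E_1\varphi-\mathbb E_0\varphi)\le \mathrm{TV}\{\Pi_L(C)^{\otimes K},\Pi_L(C')^{\otimes K}\}.$$
*This remains true if the break times are revealed.*

*(c) For every $L$, there are distinct bivariate extreme-value copulas $C$ and $C'$, with polynomial Pickands functions, such that $\Pi_L(C)=\Pi_L(C')$.*

Parts (a) and (b) identify the detectable changes. They also give the rate: if $\Pi_L(C)$ has positive entries, the bound in (b) tends to zero when $\|\Pi_L(C)-\Pi_L(C')\|=o(n^{-1/2})$.

For $d=2$, the vector $\Pi_2(C)$ is equivalent to Kendall's tau. A change in the parameter of a Gumbel–Hougaard copula is thus detectable at rate $n^{-1/2}$ even if the margins jump every two or three observations.

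## 4 Test statistics under marginal breaks with diverging spacing

By parts (b) and (c) of Theorem 3.3, no test is consistent against all changes of the Pickands function unless $L=L_n\to\infty$. We now show that this condition already restores the power available under constant margins.

Trends can be included. We say that the margins belong to $\mathcal M_n(L,V)$ if there is a set $\mathcal B$ of times, pairwise at least $L$ apart, such that
$$\sum_{i\notin\mathcal B}\max_j\|F_j^{(i+1)}-F_j^{(i)}\|_\infty\le V.$$
This class contains $\mathcal M_n(L)$. The budget $V$ may be spent on drift, or on up to $V$ further breaks with no spacing at all.

**Condition 4.1.** For each $m\ge2$, $h_m$ is a function of the pattern of $m$ points, with values in a separable Hilbert space $\mathbb H$, such that:

(i) replacing one point changes $h_m$ by at most $\kappa/m$ in norm, for a constant $\kappa$;

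(ii) there are $\theta\in\mathbb H$ and a bounded function $\psi$ with $\int\psi\,dC=0$ such that, for i.i.d. $U_i$ from $C$,
$$\sqrt m\{h_m(U_1,\dots,U_m)-\theta\}=m^{-1/2}\sum_{i=1}^m\psi(U_i)+o_{\mathbb P}(1).$$

**Proposition 4.2.** *Let $\mu$ be a probability measure on $[0,1]$. If $C$ is a bivariate extreme-value copula with $A$ continuously differentiable on $(0,1)$, then $h_m=\hat A_m$ satisfies Condition 4.1 in $\mathbb H=L^2(\mu)$, with $\theta=A$.*

Our benchmark is the unobservable process
$$\mathbb D_n^0(s)=n^{-1/2}\Big\{\sum_{i\le ns}\psi(U_i)-s\sum_{i\le n}\psi(U_i)\Big\},\qquad s\in[0,1].$$
Under $\mathcal H_{0,c}$ it converges weakly to an $\mathbb H$-valued Brownian bridge $\mathbb D_C$. Let $z_\alpha$ be the $(1-\alpha)$-quantile of $\sup_s\|\mathbb D_C(s)\|^2$. The *oracle test* rejects when $\sup_s\|\mathbb D_n^0(s)\|^2>z_\alpha$. For $h_m=\hat A_m$, (2.1) shows that it is asymptotically the test of BKK applied to data with constant margins.

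With $N=n-2m+2$, define
$$Y_i=2h_m(X_i,X_{i+1},\dots,X_{i+m-1})-h_m(X_i,X_{i+2},\dots,X_{i+2m-2}),\qquad i\le N.\tag{4.1}$$
This construction needs about twice the spacing of (3.1), but its coefficients stay bounded as $m$ grows. With $\bar Y$ the mean of the $Y_i$, the test statistic is
$$\tilde S_n=\sup_s\|\tilde{\mathbb D}_n(s)\|^2,\qquad \tilde{\mathbb D}_n(s)=n^{-1/2}\sum_{i\le Ns}(Y_i-\bar Y).$$

Critical values come from a standard block multiplier bootstrap. For a block length $\ell$, let $B_1,\dots,B_p$ be the sums of the $Y_i$ over $p=\lfloor N/\ell\rfloor$ consecutive blocks, and let $\bar B$ be their mean. With independent standard normal multipliers $\xi_l$, put
$$G_n(s)=n^{-1/2}\sum_{l\le ps}\xi_l(B_l-\bar B).$$
Let $\hat z_\alpha$ be the conditional $(1-\alpha)$-quantile of $\sup_s\|G_n(s)-sG_n(1)\|^2$ given the data. The test rejects when $\tilde S_n>\hat z_\alpha$.

**Theorem 4.3.** *Let Condition 4.1 hold at $C$, with $\int\|\psi\|^2dC>0$. For each $n$, let the margins be any element of $\mathcal M_n(L_n,V_n)$. Suppose that*
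$$m\to\infty,\quad m/L_n\to0,\quad m^2V_n/\sqrt n\to0,\quad m^2/\ell\to0,\quad \ell/n\to0.\tag{4.2}$$

*(a) Under $\mathcal H_{0,c}$ with copula $C$, $\ \sup_s\|\tilde{\mathbb D}_n(s)-\mathbb D_n^0(s)\|=o_{\mathbb P}(1)$.*

*(b) Under the same hypothesis, $\hat z_\alpha\to z_\alpha$ in probability, and the test agrees with the oracle test with probability tending to one. The agreement persists whenever the law of $(U_1,\dots,U_n)$ is contiguous to $C^{\otimes n}$.*

*(c) The test is consistent against a change from $C$ to $C'$ at $\lfloor ns^\star\rfloor$, $s^\star\in(0,1)$, if Condition 4.1 holds at $C'$ with $\theta'\ne\theta$.*

Sequences satisfying (4.2) exist as soon as $L_n\to\infty$ and $V_n=o(\sqrt n)$. For example, there may be $n/\log\log n$ breaks of arbitrary sizes and shapes. Since the sequence of margins is arbitrary, the conclusions hold uniformly over the class. Choosing $m$ requires only a lower bound on the spacing and an upper bound on the drift.

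**Remark 4.4 (Other statistics).** Condition 4.1 holds for Kendall's tau and Spearman's rho by the theory of bounded $U$-statistics. It also holds for the empirical copula in $L^2([0,1]^d)$, with $\kappa=d+1$, provided each $\dot C_j$ exists and is continuous on $\{0<u_j<1\}$ (Segers, 2012). The last choice gives a test of (1.1) in any dimension that is consistent against every change between such copulas.

## 5 Test statistics for $d=2$ under separate breaks in the margins

Let $\mathcal M^{\rm sep}_n(L)$ be the class in which each of the two margins is constant on its own intervals of length at least $L$. One margin may now jump immediately after the other. This changes the answer.

For the positive result we assume that two independent draws $U,U'$ from $C$ satisfy
$$\mathbb P(\|U-U'\|_\infty\le\delta)\lesssim\delta^2\log(e/\delta),\qquad 0<\delta\le1.\tag{5.1}$$
Appendix C verifies this for extreme-value copulas with $A$ twice continuously differentiable on $(0,1)$ and $t(1-t)A''(t)$ bounded. These include the Gumbel–Hougaard family.

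The test discards large breaks using a small part of the sample. As the classes are nested, we may take $L=L_n\le\sqrt n$. Put $w=\lfloor L/m^2\rfloor$ and divide time into cells of length $mw$. The first $w$ observations of a cell form its *pilot block*.

A cell is *flagged* if, in some margin, the empirical c.d.f.s of the pilot blocks of its two neighbors differ by more than $(m/w)^{1/2}$ in supremum norm. It is also flagged if one of these blocks is unavailable. Let $\mathcal E$ be the set of $i$ for which $\{i,\dots,i+2m-2\}$ meets a pilot block or a flagged cell. Define
$$\omega_i=\min\{1,\operatorname{dist}(i,\mathcal E)/w\},\qquad \tilde{\mathbb D}^\omega_n(s)=n^{-1/2}\sum_{i\le Ns}\omega_i(Y_i-\bar Y^\omega),$$
where $\bar Y^\omega$ is the $\omega$-weighted mean of the $Y_i$. The test rejects when $\sup_s\|\tilde{\mathbb D}^\omega_n(s)\|^2>\hat z_\alpha$, with $\hat z_\alpha$ computed as in Section 4 for $\ell=L$.

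**Theorem 5.1.** *Let $d=2$, and let the margins range over $\mathcal M_n^{\rm sep}(L_n)$.*

*(a) Suppose that $L_n/(n^{1/4}\sqrt{\log n})\to\infty$, and choose $m\to\infty$ with $m^8\sqrt n\log n/L_n^2\to0$. Let $C$ satisfy (5.1) and Condition 4.1, with $\int\|\psi\|^2dC>0$. Then the test agrees with the oracle test with probability tending to one, under $\mathcal H_{0,c}$ and under contiguous alternatives.*

*(b) Suppose that $L_n=o(n^{1/4})$. Let $C$ have a positive, infinitely differentiable density $c$ on $(0,1)^2$. Let the copulas $C_\varepsilon$ have densities $c_\varepsilon$ such that, for some $g\in L^2(C)$,*
$$\int\big(\sqrt{c_\varepsilon}-\sqrt c-\varepsilon g\sqrt c/2\big)^2=o(\varepsilon^2).$$
*Let $\mathbb E_0$ refer to the constant copula $C$, and $\mathbb E_1$ to a change from $C$ to $C_{1/\sqrt n}$ at $\lfloor ns^\star\rfloor$, $s^\star\in(0,1)$. Then all tests $\varphi_n$ satisfy*
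$$\limsup_{n\to\infty}\Big(\inf_{\mathcal M_n^{\rm sep}(L_n)}\mathbb E_1\varphi_n-\sup_{\mathcal M_n^{\rm sep}(L_n)}\mathbb E_0\varphi_n\Big)\le0.$$

In the setting of (b), Le Cam's third lemma shows that the oracle has power close to one when $\|\int\psi g\,dC\|$ is large. The proof shows that a delay of a single time step between the breaks of the two margins is enough to remove all of this power.

## Appendix A. Proofs of Theorem 3.1, Corollary 3.2 and Theorem 3.3

**Proof of Theorem 3.1.** Let the observations indexed by $I_{r_0}$ have law $P$. The set $J_r$ is obtained from $I_r$ by replacing $i$ with $i+r$. It is also obtained from $I_{r+1}$ by replacing $i$ with $i-m+r$.

If $r<r_0$, then $i+r\in I_{r_0}$, so $\mathbb Eh(X_{J_r})=\mathbb Eh(X_{I_r})$. If $r\ge r_0$, then $i-m+r\in I_{r_0}$, so $\mathbb Eh(X_{J_r})=\mathbb Eh(X_{I_{r+1}})$. All terms of (3.1) cancel in expectation except $h(X_{I_{r_0}})$. ∎

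**Proof of Corollary 3.2.** Known segments of length $L$ form a submodel, which gives one direction.

For the other, let $\delta$ be the total variation distance between the convex hulls of $\{P^{\otimes L}:P\in\mathcal P_0\}$ and $\{P^{\otimes L}:P\in\mathcal P_1\}$. If $\delta=0$, drawing the law of each segment independently produces arbitrarily close mixtures for every $n$. No uniformly consistent test then exists, even with known segments.

If $\delta>0$, we use Le Cam's minimax theorem (Kraft, 1955, Theorem 5): for dominated families, the supremum over tests of minimal power minus size equals the distance between the convex hulls. It gives a function $h$ with values in $[0,1]$ such that
$$\inf_{\mathcal P_1}\int h\,dP^{\otimes L}-\sup_{\mathcal P_0}\int h\,dP^{\otimes L}\ge\delta/2.$$
Symmetrizing $h$ preserves these integrals. By Theorem 3.1, the means of the average of the $\Lambda_ih$ under the two hypotheses are separated by $\delta/2$. Its variance is $O(L^3/n)$, so Chebyshev's inequality concludes the proof. ∎

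**Proof of Theorem 3.3(a).** We have $\|Z_i\|\le2L-1$. Each residue class modulo $2L-1$ contains at most $n/(2L-1)$ of the $Z_i$, and these are independent. Doob's inequality in each class and the triangle inequality give
$$\Big\{\mathbb E\max_k\Big\|\sum_{i\le k}(Z_i-\mathbb EZ_i)\Big\|^2\Big\}^{1/2}\le2(2L-1)^{3/2}\sqrt n\le6(L^3n)^{1/2}.$$
Hence the CUSUM of the centered variables exceeds $t=12(L^3n/\alpha)^{1/2}$ with probability at most $\alpha$. Under $\mathcal H_{0,c}$, Theorem 3.1 gives $\mathbb EZ_i=\Pi_L(C)$ for all $i$, which proves the level.

Under the alternative, $\mathbb EZ_i=\Pi_L(C^{(i)})$ except for at most $2L$ indices near $k^\star$, where the error is at most $2L$. The assumed inequality forces $2L\le k^\star\le n-2L$. The CUSUM of the means at $k^\star$ therefore has norm at least
$$\frac{k^\star(n-k^\star)}{4n}\|\Pi_L(C)-\Pi_L(C')\|-4L^2>2t,$$
which proves the power bound. ∎

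**Proof of Theorem 3.3(b).** We use Ramsey's theorem to reduce to ranks. This device goes back to Moran et al. (1985); see Cristi et al. (2026) for a multivariate use.

Give the first $k^\star$ observations uniform margins. Their law is the same under both hypotheses, so we may integrate them out. Then $\varphi$ is a function of the $p=KLd$ coordinates of $K$ known segments of length $L$.

For $a\in\mathbb N^p$ put $\bar\varphi(a)=\mathbb E\varphi(a+\zeta)$, with $\zeta$ uniform on $[0,1/2]^p$. Fix $\eta\in(0,1/2)$. Color each $p$-element subset of $\mathbb N$ by the list of values $\lfloor\bar\varphi(a)/\eta\rfloor$ over its $p!$ arrangements $a$. By Ramsey's theorem, there is an infinite set all of whose $p$-element subsets have the same color. For vectors $a$ with distinct entries in this set, $\bar\varphi(a)$ is within $\eta$ of a $[0,1]$-valued function of the ordering of $a$.

For each segment $k$ and coordinate $j$, choose elements $a_{kj1}<\dots<a_{kjR}$ of this set, so that the $Kd$ groups occupy disjoint ranges. With independent $\zeta_{kjr}$ uniform on $[0,1/2]$, define quantile functions
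$$Q_{kj}(u)=a_{kjr}+\zeta_{kjr}+\eta u,\qquad (r-1)/R<u\le r/R.$$
They are strictly increasing, so they define continuous margins in $\mathcal M_n(L)$.

Outside an event of probability at most $KdL^2/R$, the $L$ values $U_{ij}$ in each segment and coordinate fall into distinct intervals $((r-1)/R,r/R]$. Condition on such values. The variables $\zeta_{kjr}$ that occur are then distinct, and dropping the shifts $\eta U_{ij}$ changes the law of the data by at most $2p\eta$ in total variation. The conditional mean of $\varphi$ is thus within $(2p+1)\eta$ of a fixed $[0,1]$-valued function of the ranks within segments.

Given the patterns, these ranks are uniformly labeled under both hypotheses. Averaging over the $\zeta_{kjr}$, we obtain that $\mathbb E_1\varphi-\mathbb E_0\varphi$ is at most the asserted bound plus $2(2p+1)\eta+2KdL^2/R$. Some realization of the margins does no better than the average. Let $\eta\to0$ and $R\to\infty$. ∎

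**Proof of Theorem 3.3(c).** Let $M=L!$. For $z$ on a small sphere around the origin of $\mathbb R^{M+1}$, put
$$A_z(t)=1-\tfrac12t(1-t)+\sum_{k=1}^{M+1}z_kt^k(1-t).$$
This function is convex, equals one at both endpoints and has $|A_z'|\le1$. It is therefore the Pickands function of a copula $C_z$. The map $z\mapsto\Pi_L(C_z)\in\mathbb R^M$ is continuous, since $z\mapsto C_z$ is weakly continuous and ties have probability zero. The Borsuk–Ulam theorem gives a $z$ with $\Pi_L(C_z)=\Pi_L(C_{-z})$. ∎

## Appendix B. Proofs of Proposition 4.2 and Theorem 4.3

**Proof of Proposition 4.2.** Part (ii) follows from (2.1).

For (i), replace one point. Its own summand in $m\hat S_m(t)$ changes by at most one. In each coordinate, a set of consecutive ranks moves by one step in a common direction. The resulting changes of the monotone power function telescope to at most one. So $\hat S_m(t)$ changes by at most $3/m$.

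Next, $\max(u,v)\le\frac12+(u-\frac12)_++(v-\frac12)_+$. As $r/(m+1)$ is the mean of the $r$th uniform order statistic, Jensen's inequality gives $\hat S_m\le\frac12+\frac18+\frac18=\frac34$. The map $x\mapsto x/(1-x)$ is $16$-Lipschitz on $[0,\frac34]$, so $\kappa=48$ works. ∎

For Theorem 4.3, put $\theta_m=\int h_m\,dC^{\otimes m}$. By (i), $\|Y_i-\theta_m\|\le3\kappa$. By the Efron–Stein inequality, $h_m$ evaluated at any independent points has variance at most $\kappa^2/m$. In particular $\theta_m\to\theta$. We also have
$$\epsilon_m^2:=\mathbb E\|r_m\|^2\to0,\qquad r_m=\sqrt m\{h_m(U_1,\dots,U_m)-\theta_m\}-m^{-1/2}\sum_{i\le m}\psi(U_i).\tag{B.1}$$
Indeed, $r_m$ is a sum of $m$ martingale differences of norm $O(m^{-1/2})$, so its fourth moment is bounded. For an independent copy $r_m'$, (ii) gives $r_m-r_m'=o_{\mathbb P}(1)$. Hence $2\epsilon_m^2=\mathbb E\|r_m-r'_m\|^2\to0$.

In the next two lemmas the copula is $C$ and the margins are piecewise constant. Index $i$ *straddles* a break between $\tau$ and $\tau+1$ if both times lie in $\{i,\dots,i+2m-2\}$. For an interval $J\subset\{1,\dots,N\}$, let $K_J$ count the breaks straddled by some $i\in J$. For use in Appendix C, we allow deterministic weights $\omega_i\in[0,1]$, $i\in\mathbb Z$, with $|\omega_{i+1}-\omega_i|\le\sigma$.

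**Lemma B.1.** *If the breaks are at least $2m-2$ apart, then*
$$\Big\|\sum_{i\in J}\omega_i(\mathbb EY_i-\theta_m)\Big\|\lesssim m+m^2\sigma K_J .$$

*Proof.* If $i$ straddles no break, then $\mathbb EY_i=\theta_m$ by rank invariance. The indices straddling $\tau$ form the interval $I_\tau=\{\tau-2m+3,\dots,\tau\}$, and these intervals are disjoint.

For $1\le r<m$, let $\theta_m+\beta_r$ be the mean of $h_m$ when $r$ points have the law before the break and $m-r$ have the law after it. The window $\{i,i+g,\dots,i+(m-1)g\}$ has exactly $r$ elements not exceeding $\tau$ if and only if
$$\tau-rg<i\le\tau-(r-1)g.$$
This holds for exactly $g$ values of $i$. Consequently, if $I_\tau\subset J$,
$$\sum_{i\in I_\tau}(\mathbb EY_i-\theta_m)=2\sum_r\beta_r-\sum_r2\beta_r=0 .$$
The weights vary by at most $2m\sigma$ on $I_\tau$, so the weighted sum is $O(m^2\sigma)$. At most two intervals $I_\tau$ are cut by the ends of $J$, and each contributes $O(m)$. ∎

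**Lemma B.2.** *Without any condition on the spacing,*
$$\Big\{\mathbb E\max_k\Big\|\sum_{i\in J,\,i\le k}\omega_i\{Y_i-\mathbb EY_i-\psi(U_i)\}\Big\|^2\Big\}^{1/2}\lesssim m+(\epsilon_m+m\sigma)\sqrt{|J|}+\sqrt{mK_J}.$$

*Proof.* Write $Y_i=2h_{i,1}-h_{i,2}$ as in (4.1). Since $2-1=1$, it suffices to treat each $h_{i,g}$ in place of $Y_i$. Let $h^0_{i,g}$ be the same statistic computed from the $U$'s, and put $\bar\psi_{i,g}=m^{-1}\sum_{a=0}^{m-1}\psi(U_{i+ga})$. Split $h_{i,g}-\mathbb Eh_{i,g}-\psi(U_i)$ into
$$\{h_{i,g}-h^0_{i,g}-\mathbb E(h_{i,g}-h^0_{i,g})\}+\{h^0_{i,g}-\theta_m-\bar\psi_{i,g}\}+\{\bar\psi_{i,g}-\psi(U_i)\}.$$

Within each of the $2m$ residue classes modulo $2m$, the windows are disjoint, so Doob's inequality applies to the first two terms. The first is nonzero for at most $K_J$ indices per class and has variance $O(1/m)$. It contributes $O(m\sqrt{K_J/m})$. The second has variance $\epsilon_m^2/m$ and contributes $O(\epsilon_m\sqrt{|J|+m})$.

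Up to boundary terms of norm $O(m)$, the weighted partial sum of the third term is
$$\sum_{l\in J,\,l\le k}\Big(m^{-1}\sum_a\omega_{l-ga}-\omega_l\Big)\psi(U_l).$$
Its coefficients are at most $2m\sigma$ in absolute value, and Doob's inequality completes the proof. ∎

**Proof of Theorem 4.3.** *Removal of the drift.* Define $Y_i'$ from the same $U$'s as $Y_i$, but with frozen margins. If $i$ straddles $\tau\in\mathcal B$, use $F^{(\tau)}$ up to time $\tau$ and $F^{(\tau+1)}$ afterwards. Otherwise use $F^{(i)}$ throughout. The proofs of both lemmas apply verbatim to the $Y_i'$, with breaks $\mathcal B$.

Suppose one margin of observation $k$ is changed from $F$ to $F'$, keeping $U_k$ fixed. Its comparison with another observation $l$ changes only if $U_{kj}$ lies between $F(X_{lj})$ and $F'(X_{lj})$. This has probability at most $\|F-F'\|_\infty$. By (i) and a union bound, the expected change of $h_m$ is at most $\kappa\|F-F'\|_\infty$.

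Changing the margins one at a time gives $\mathbb E\|Y_i-Y_i'\|\lesssim mv_i$, where $v_i$ is the drift outside $\mathcal B$ within $\{i,\dots,i+2m-2\}$. Thus
$$\mathbb E\sum_i\|Y_i-Y'_i\|\lesssim m^2V_n=o(\sqrt n).\tag{B.2}$$

*(a)* Apply the lemmas with $\omega_i=1$, $\sigma=0$ and $K_J\le n/L_n+1$. With (B.1), (B.2) and (4.2), they give
$$\max_{k\le N}\Big\|\sum_{i\le k}\{Y_i-\theta_m-\psi(U_i)\}\Big\|=o_{\mathbb P}(\sqrt n).\tag{B.3}$$
The constant $\theta_m$ cancels in the CUSUM, and $n-N=o(\sqrt n)$. This proves (a).

*(b)* Let $\Psi_l$ be the sum of the $\psi(U_i)$ over the $l$th block. We claim that
$$n^{-1}\sum_{l\le p}\|B_l-\ell\theta_m-\Psi_l\|^2=o_{\mathbb P}(1).\tag{B.4}$$
For the frozen variables, the lemmas bound the mean of the left side by a multiple of $m^2/\ell+\epsilon_m^2+m/L_n$. Unfreezing changes its square root by at most $n^{-1/2}\sum_i\|Y_i-Y_i'\|$, so (B.2) proves the claim.

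Centering does not increase a sum of squares, and $p\|\bar\Psi\|^2/n=O_{\mathbb P}(\ell/n)$. By Doob's inequality conditionally on the data, $G_n$ is therefore uniformly within $o_{\mathbb P}(1)$ of $s\mapsto n^{-1/2}\sum_{l\le ps}\xi_l\Psi_l$.

Take a second set of multipliers $\xi_l'$. The pairs $\ell^{-1/2}(\xi_l\Psi_l,\xi'_l\Psi_l)$ are i.i.d. with bounded fourth moments. Their two components are uncorrelated, and each has the covariance of $\psi(U_1)$. Donsker's theorem for triangular arrays applies after any finite-dimensional projection $P$ of $\mathbb H$. By Doob's inequality, the remainder has mean squared supremum at most $4\int\|\psi-P\psi\|^2dC$, which can be made arbitrarily small.

The two bootstrap statistics thus converge jointly to independent copies of $\sup_s\|\mathbb D_C(s)\|^2$. This limit is the squared norm of a nonzero centered Gaussian element of a separable Banach space, so its c.d.f. is continuous and strictly increasing on $[0,\infty)$ (see Davydov et al., 1998, Theorem 11.1). The joint convergence shows that the conditional bootstrap c.d.f. converges to it pointwise in mean square. Hence $\hat z_\alpha\to z_\alpha$ in probability.

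Together with (a), this shows that the tests disagree with probability tending to zero. For given margins, disagreement is an event in $(U_1,\dots,U_n)$, so contiguity preserves the conclusion.

*(c)* Apply (B.3) on each side of the change. The at most $2m$ remaining terms are bounded, so
$$\tilde S_n/n\to\{s^\star(1-s^\star)\}^2\|\theta-\theta'\|^2>0$$
in probability. Since $\|B_l-\bar B\|\lesssim\ell$, Doob's inequality gives $\hat z_\alpha\lesssim\ell=o(n)$. ∎

## Appendix C. Proof of Theorem 5.1

**Verification of (5.1).** Write $C(u,v)=\exp\{-D(x,y)\}$ with $x=-\log u$ and $y=-\log v$. Then
$$c=\frac{C}{uv}\Big\{\partial_1D\,\partial_2D+\frac{t(1-t)A''(t)}{x+y}\Big\},\qquad t=\frac y{x+y}.$$
We have $0\le\partial_jD\le1$, $C\le\min(u,v)$ and $x+y\ge2-u-v$. Hence $c\lesssim1/r$, where $r$ is the distance to the nearer of $(0,0)$ and $(1,1)$. A square of half-side $\delta$ centered at distance $r$ thus has mass $O\{\delta^2/\max(r,\delta)\}$. Integrating against $c$ in polar coordinates gives (5.1).

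**Proof of Theorem 5.1(a).** Work under $\mathcal H_{0,c}$.

*The flags.* By the Dvoretzky–Kiefer–Wolfowitz inequality, an empirical c.d.f. of $w$ i.i.d. points has mean squared uniform error $O(1/w)$. A cell with no break in itself or its neighbors is therefore flagged with probability $O(1/m)$. There are $O(n/L)$ other cells, and the pilot blocks fill a fraction $O(1/m)$ of the time. Since $m=o(w)$,
$$\mathbb E\sum_{i\le N}(1-\omega_i)\lesssim n/m.\tag{C.1}$$

Let $\delta_i$ be the largest supremum norm of a marginal jump straddled by $i$, or zero if there is none. For large $n$, each margin jumps at most once in three consecutive cells. If $\delta_i\ge2(m/w)^{1/2}$, the cell containing that jump escapes flagging with probability $O\{1/(w\delta_i^2)\}$. If it is flagged, then $\omega_i=0$. In all cases,
$$\delta_i^2\,\mathbb E\omega_i\lesssim m/w.\tag{C.2}$$

*The bias.* Let $Y_i^{10}$, $Y_i^{01}$ and $Y_i^{00}$ be computed from the sequences $(X_{k1},U_{k2})$, $(U_{k1},X_{k2})$ and $U_k$, respectively. Write
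$$Y_i=Y_i^{10}+Y_i^{01}-Y_i^{00}+\Delta_i.$$
We have $\mathbb EY_i^{00}=\theta_m$. The first two sequences have breaks at least $L$ apart. Lemma B.1 with $\sigma=1/w$ bounds their weighted biases by $O\{m+m^2n/(wL)\}=o(\sqrt n)$.

The bounded term $\Delta_i$ vanishes unless, in both coordinates, the $X$'s and the $U$'s are ordered differently on $\{i,\dots,i+2m-2\}$. This requires a pair with $|U_{k1}-U_{l1}|\le\delta_i$ and a pair with $|U_{k'2}-U_{l'2}|\le\delta_i$. For two different pairs, the probability is at most $4\delta_i^2$. For the same pair, (5.1) applies. Hence
$$\|\mathbb E\Delta_i\|\lesssim m^4(\delta_i^2+n^{-2})\log n.$$
Only $O(mn/L)$ indices straddle a break, and $\Delta_i=0$ for the others. By (C.2),
$$\mathbb E\sum_i\omega_i\|\mathbb E\Delta_i\|\lesssim\frac{m^8n\log n}{L^2}=o(\sqrt n).$$

*The fluctuations.* Terms with $\omega_i>0$ do not involve pilot observations. We may therefore apply Lemma B.2 conditionally on the pilot blocks, and its bound is $o(\sqrt n)$.

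Also, $\max_k\|\sum_{i\le k}(1-\omega_i)\psi(U_i)\|=o_{\mathbb P}(\sqrt n)$. For the $O(n/m)$ pilot indices, which have weight zero, this follows from Doob's inequality. For the other indices it follows from the conditional Doob inequality and (C.1). Altogether,
$$\max_k\Big\|\sum_{i\le k}\{\omega_i(Y_i-\theta_m)-\psi(U_i)\}\Big\|=o_{\mathbb P}(\sqrt n).$$
With (C.1), this gives $\sup_s\|\tilde{\mathbb D}_n^\omega(s)-\mathbb D^0_n(s)\|=o_{\mathbb P}(1)$.

*The critical value.* A bootstrap block of length $L$ straddles $O(1)$ breaks, so its bias is $O(m)$. Lemma B.2 and $m^2/L\to0$ then give (B.4). The proof ends as that of Theorem 4.3(b). ∎

**Proof of Theorem 5.1(b).** We construct priors on the margins under which the two hypotheses are almost indistinguishable. Let $H$ be the $L^2$ distance between square roots of densities. Recall that $\mathrm{TV}\le H$ and that $H^2$ is subadditive over products.

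*Step 1: approximation of the score.* For smooth, compactly supported functions $a,b$ on $(0,1)$, put
$$f_{a,b}=c^{-1}\partial_1\partial_2\{a(u)b(v)c(u,v)\}.$$
Suppose $\phi\in L^2(C)$ is orthogonal to all of these. Then $\partial_1\partial_2\phi=0$ as a distribution, so $\phi=\phi_1(u)+\phi_2(v)$. Truncating $\phi_1$ and $\phi_2$ at $\pm R$ gives sums that are dominated by $|\phi|$ and converge to $\phi$.

Since every $C_\varepsilon$ has uniform margins, $g$ is orthogonal to bounded functions of one coordinate, and hence to $\phi$. Thus $g$ lies in the closed span of the $f_{a,b}$. Fix $\eta>0$, and choose $f=\sum_{k=1}^Kf_k$ with $f_k=f_{a_k,b_k}$ and $\|g-f\|_{L^2(C)}\le\eta$.

*Step 2: the priors.* Fix an even integer $M$, and put
$$\varepsilon=n^{-1/2},\qquad\lambda=L_n+1,\qquad\ell=(M+2)\lambda,\qquad\delta^2=4K\lambda\varepsilon .$$
Then $\ell\delta^2\to0$, because $L_n=o(n^{1/4})$. Constants below may depend on $M$ and on the $a_k,b_k$.

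For a *state* $e\in\{0,1\}^2$, consider the map
$$(u,v)\mapsto(u+e_1\delta a_k(u),\,v+e_2\delta b_k(v)).$$
For large $n$ it is increasing in each coordinate, so it changes only the margins. Let $p^k_e$ be the density, relative to $C$, of the image of $C$. These densities equal one outside a fixed compact set. Taylor expansion in the two displacements gives, uniformly,
$$p_e^k=1+O(\delta),\qquad p^k_{00}-p^k_{10}-p^k_{01}+p^k_{11}=\delta^2\tilde f_k,\qquad\tilde f_k=f_k+O(\delta).\tag{C.3}$$

Divide the times after the change into groups of length $\ell$. All other observations, including fewer than $\ell$ leftover ones, get uniform margins. Independently for each group, draw $k$ uniformly from $\{1,\dots,K\}$ and $T$ uniformly from $\{1,\dots,\lambda\}$.

Call the positions $r\lambda+T$, $r=1,\dots,M$, *transitions*. The state is $(0,0)$ before the first transition, and it alternates between $(1,1)$ and $(0,0)$ on the successive gaps. At each transition, draw the state independently: uniformly from $\{(0,0),(1,1)\}$ under the null hypothesis, and uniformly from $\{0,1\}^2$ under the alternative. The resulting margins lie in $\mathcal M_n^{\rm sep}(L_n)$.

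Given $(k,T)$, let $p_t=p_t^{k,T}$ be the density at position $t$ under copula $C$ and the second rule. By (C.3), the density under the null hypothesis is
$$p_t+K\lambda\varepsilon\tilde f_k\,\mathbf 1(t\text{ is a transition}).$$

*Step 3: simplification of the alternative.* Let $\mathcal T=\{\lambda+1,\dots,(M+1)\lambda\}$. Given $(k,T)$, replace the density under the alternative by $p_t+\varepsilon f\mathbf 1(t\in\mathcal T)$, and give the leftover observations the law $C$.

To bound the cost, note that $H\{C_\varepsilon,(1+\varepsilon f)C\}\le\varepsilon\eta/2+o(\varepsilon)$. Applying the random marginal map does not increase $H$, and it turns $1+\varepsilon f$ into $p_t+\varepsilon f+O(\varepsilon\delta)$. Removing $\varepsilon f$ costs $\varepsilon\|f\|_{L^2(C)}/2+o(\varepsilon)$, at a fraction $2/(M+2)$ of the positions. The leftover observations contribute $O(\ell\varepsilon^2)=o(1)$ to $H^2$. By convexity, the replacement changes the law of the sample in total variation by at most
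$$\big(\eta^2+\|f\|_{L^2(C)}^2/M\big)^{1/2}+o(1).\tag{C.4}$$

*Step 4: comparison within a group.* Densities and norms now refer to $C^{\otimes\ell}$. Let $q_0$ and $q_1$ be the mixture densities under the null hypothesis and the simplified alternative. Put
$$q=\mathbb E_{k,T}\prod_tp_t^{k,T}(x_t),\qquad R_t^{k,T}=\prod_{s\ne t}p_s^{k,T}(x_s).$$
Each $t\in\mathcal T$ is a transition for exactly one value $T(t)$ of $T$. Since $\varepsilon\ell\to0$, expanding the products gives
$$\begin{aligned}q_0&=q+\varepsilon\sum_k\sum_{t\in\mathcal T}\tilde f_k(x_t)R_t^{k,T(t)}+O(\varepsilon^2\ell^2)\,q,\\ q_1&=q+\varepsilon\,\mathbb E_{k,T}\sum_{t\in\mathcal T}f(x_t)R_t^{k,T}+O(\varepsilon^2\ell^2)\,q.\end{aligned}\tag{C.5}$$

Let $\phi$ be bounded and centered, and let each $R_t$ be a product over $s\ne t$ of densities of the form $1+O(\delta)$. We claim that
$$\Big\|\sum_t\phi(x_t)(R_t-1)\Big\|_2^2=O(\ell^2\delta^2)=o(\ell),\qquad\Big\|\sum_t\phi(x_t)R_t\Big\|_4^4=O(\ell^2).\tag{C.6}$$
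A product of at most four such densities in one variable has integral $1+O(\delta^2)$, and its integral against $\phi$ is $O(\delta)$. In the first expression, each diagonal term is therefore $O(\ell\delta^2)$ and each off-diagonal term is $O(\delta^2)$. In the second, every index occurring exactly once contributes a factor $O(\delta)$, so the total is $O(\ell^4\delta^4+\ell^3\delta^2+\ell^2)$. This proves (C.6).

Since $\int p_t^{\pm4}dC=1+O(\delta^2)$, Jensen's inequality shows that $\|q\|_4$ and $\|1/q\|_4$ are bounded. By (C.3) and (C.6), both linear terms in (C.5) are within $o(\varepsilon\sqrt\ell)$ of $\varepsilon\sum_{t\in\mathcal T}f(x_t)$ in $L^2$. As $\varepsilon\ell^{3/2}\to0$, we obtain
$$\|q_0-q_1\|_2=o(\varepsilon\sqrt\ell),\qquad\|q_0-q_1\|_4=O(\varepsilon\sqrt\ell).$$
For large $n$ we have $q_1\ge q/2$, so Hölder's inequality yields
$$H^2(q_0,q_1)\le2\int\frac{(q_0-q_1)^2}{q}\,dC^{\otimes\ell}\le2\|q_0-q_1\|_2\,\|q_0-q_1\|_4\,\|1/q\|_4=o(\ell/n).$$

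There are at most $n/\ell$ independent groups. The two mixture laws of the full sample are thus within (C.4) of each other in total variation, and this bounds the difference in the theorem. Let $M\to\infty$ and then $\eta\to0$. ∎
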